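\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}[section]
\numberwithin{equation}{section}

\title{The Conditioning Function of the Allen--Cahn Equation\\
and Error Bounds past Topological Changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the Allen--Cahn equation $u_t=\Delta u-\ep^{-2}f(u)$ on a flat
torus or a bounded convex domain of any dimension $d$. The errors of
standard numerical methods are known to grow only polynomially in $1/\ep$
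while the interface is smooth. Past topological changes, such bounds have
depended on an unproved hypothesis about the linearized operator. We prove
them for generic initial data, with no assumption on the singularities.
Displace any initial interface by a distance $s$. If $s$ lies outside a set
of measure $\theta$, which does not depend on the numerical method, then the
global error up to time $T\geq1$ is at most $C\theta^{-1}T^2\ep^{-d-3}$
times the error committed in time $\ep^2$. On average over $s$, the $L^1$
error is of the same order as for a flat front.

The exceptional set cannot be dropped in general, but it is not needed for
mean convex interfaces. The results apply to finite element methods that
have no discrete maximum principle. The proofs bound Viswanath's
conditioning function by showing that every small perturbation is absorbed
into a shift of $s$.
\end{abstract}

\section{Introduction}

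Solutions of the Allen--Cahn equation
\begin{equation}
u_t=\Delta u-\ep^{-2}f(u),\qquad x\in\Omega,\quad t\geq0,
\label{eq-ac}
\end{equation}
with $f(u)=u^3-u$, develop layers of width $\ep$ between regions where $u$
is near $1$ and regions where it is near $-1$. For small $\ep$ the layers
move by mean curvature. A main reason for computing with \eqref{eq-ac} is
that nothing special has to be done when an interface pinches off or
vanishes. It is then natural to ask whether the computation can be trusted
after such an event.

Gronwall's inequality bounds the error of a numerical method by a multiple
of $e^{Ct/\ep^2}$, which says nothing for any feasible mesh. A better
approach is to use the one-sided Lipschitz constant in $L^2$, which is the
largest eigenvalue $\Lambda(t)$ of $\Delta-\ep^{-2}f'(u(t))$. De Mottoni and
Schatzman \cite{dMS} and Chen \cite{Chen} showed that $\Lambda(t)$ is
bounded above independently of $\ep$ for developed layers around a smooth
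interface. From this fact Feng and Prohl \cite{FP} derived a priori error
bounds that are polynomial in $1/\ep$, and Kessler, Nochetto and Schmidt
\cite{KNS} derived a posteriori bounds. Many methods have since been
analyzed in the same way; see for example \cite{AL}.

At a topological change, however, $\Lambda(t)$ can be of order $\ep^{-2}$.
Bartels, M\"uller and Ortner \cite{BMO} proved that polynomial bounds
survive provided
\begin{equation}
\int_0^T\max(\Lambda(t),0)\,dt\leq C+C\log(1/\ep).
\label{eq-bmo}
\end{equation}
They gave numerical evidence that \eqref{eq-bmo} holds for typical
singularities, and Bartels \cite{Bartels} supported it by asymptotic
expansions for a class of them. To our knowledge it has remained open
whether errors are polynomial in $1/\ep$ for generic evolutions with
topological changes. This is the problem we address.

A second line of work relies on comparison principles. Evans, Soner and
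Souganidis \cite{ESS} proved that \eqref{eq-ac} converges to the level set
flow for all time. Nochetto and Verdi \cite{NV} proved convergence past
singularities, with interface estimates at regular points, for a
discretization of the double obstacle problem. Their scheme must satisfy a
discrete maximum principle, and it is compared with the limiting flow rather
than with the solution at a given $\ep$.

We follow instead an idea of Viswanath \cite{V} for ordinary differential
equations. He measures the accumulation of error by the conditioning
function
\begin{equation}
E(t)=\sup_{\norm{v(r)}\leq1}
\Bigl\lVert\int_0^t\frac{\partial u(t)}{\partial u(r)}\,v(r)\,dr\Bigr\rVert,
\label{eq-E}
\end{equation}
which depends on the solution but not on the method. He shows that $E(t)$
grows at most linearly along trajectories that converge in phase to an
attracting cycle or torus, and he points out that one-sided Lipschitz
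constants do not seem to give such results. Near a cycle, each local error
decays except for a shift of phase, and the shifts merely add up.

There is no cycle in our problem, but there is a substitute for the phase.
Let $\phi$ be the signed distance to the initial interface, or any function
with Lipschitz constant $1$, and let $u^s$ solve \eqref{eq-ac} with
\begin{equation}
u^s(x,0)=Q\bigl((\phi(x)+s)/\ep\bigr),\qquad Q(z)=\tanh(z/\sqrt2).
\label{eq-levels}
\end{equation}
We show that a small perturbation of $u^s$, made at any time, is trapped
between two neighbours $u^{s\pm\sigma}$ up to a term that decays
exponentially. The constants are unaffected by singularities. Since $u^s$ is
bounded and increases with $s$, the two neighbours can be far apart for only
a few values of $s$.

The outcome is Theorems \ref{thm-generic} and \ref{thm-main}. Given
$\ep\leq1$, $T\geq1$ and $\theta\leq1$, there is a set $B\subset\R$ of
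measure at most $\theta$ such that
\begin{equation}
E(t)\leq C\theta^{-1}T\ep^{-d-1}\,t,\qquad
\norm{\tilde u(t)-u^s(t)}_{L^p}\leq C\theta^{-1}T\ep^{-d-3}\,t\,\eta
\label{eq-intro}
\end{equation}
for $s\notin B$ and $\ep^2\leq t\leq T$. Here $\tilde u$ is any
approximation that commits an error of at most $\eta\leq c\,\ep^{d/p}$ in
$L^p$ over each time interval of length about $\ep^2$. On such intervals
Gronwall's factor is harmless, so $\eta$ is supplied by classical error
analysis. The constants depend only on $f$ and $\Omega$. The same results
hold for potentials with several wells of unequal depth, and for arbitrary
Lipschitz data perturbed by an additive constant. We do not prove
\eqref{eq-bmo}. We obtain the polynomial bounds without it.

Several ingredients are borrowed. Barriers made of a shift and a decaying
constant are due to Fife and McLeod \cite{FM}, who used them for travelling
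waves. Berestycki, Hamel and Matano \cite{BHM} used them for solutions that
are monotone in time. The use of almost every member of a family of level
sets is familiar from Evans and Spruck \cite{ES}. The new step is Lemma
\ref{lem-key}, a lower bound on $\partial u^s/\partial s$ inside the layers
that holds for all time. It is related to the gradient bounds of Modica
\cite{Modica} and Ilmanen \cite{Ilmanen}, but it needs neither wells of equal
depth nor prepared data.

The paper has three parts. Sections 2 and 3 set up a model of discretization
errors and the conditioning function, and show by an example that $E(t)$ can
grow like $e^{ct/\ep^2}$. Sections 4 and 5 prove \eqref{eq-intro} and a
sharp bound on the average error. Section 6 applies the theory to finite
elements, to mean convex interfaces, and to the approximation of the level
set flow.

\section{A Model for the Errors of a Numerical Method}

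Throughout, $\Omega$ is a flat torus of dimension $d$, or a bounded convex
domain in $\R^d$ with Neumann boundary conditions, and $0<\ep\leq1$. We
assume the following about $f\in C^3(\R)$:
\begin{enumerate}
\item $f$ has finitely many zeros, all simple, the smallest being $-1$ and
the largest $1$;
\item $\inf_{\abs v\geq1}f'(v)>0$, and $\abs{f'}\leq L$ on $\R$ for some
$L\geq1$.
\end{enumerate}
By \emph{the cubic} we mean $v^3-v$, modified as usual outside $[-2,2]$ so
that item 2 holds. The modification does not affect solutions with values in
$[-2,2]$. Unless stated otherwise, $C$ and $c$ are positive constants that
depend only on $f$ and $\Omega$. The norm of $L^p(\Omega)$ is
$\norm{\cdot}_p$.

Let $P_t$ be the heat semigroup on $\Omega$. It preserves positivity and
constants, and it satisfies
\begin{align}
\norm{P_tv}_q&\leq Ct^{-\frac d2(\frac1p-\frac1q)}\norm v_p,
&&1\leq p\leq q\leq\infty,\quad 0<t\leq4,\label{eq-smooth}\\
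\abs{\nabla P_tv}&\leq P_t\abs{\nabla v},&&v\text{ Lipschitz}.\label{eq-be}
\end{align}
For \eqref{eq-smooth} see \cite{Davies}. Inequality \eqref{eq-be} is the
Bakry--\'Emery gradient estimate. It is obvious on a torus and follows by
reflection on a box. For smooth convex domains see \cite{Wang}. General
convex domains are $RCD(0,\infty)$ spaces, for which it is proved in
\cite{Savare}.

Let $S_t$ be the solution operator of \eqref{eq-ac} on $L^\infty(\Omega)$.
Put $\hat P_t=e^{-Lt/\ep^2}P_t$ and $g(v)=Lv-f(v)$. Then $u(t)=S_tu(0)$ is
the solution of
\begin{equation}
u(t)=\hat P_tu(0)+\ep^{-2}\int_0^t\hat P_{t-r}\,g(u(r))\,dr.
\label{eq-mild}
\end{equation}
Since $g$ is nondecreasing, the comparison principle holds, also when bounded
source terms are added to the equation. In particular the interval $[-2,2]$
is invariant. The difference of two solutions solves a linear equation whose
potential is bounded by $L\ep^{-2}$, so
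\begin{equation}
\abs{S_tv-S_tv'}\leq e^{Lt/\ep^2}P_t\abs{v-v'}.
\label{eq-lip}
\end{equation}

As in \cite{V}, we think of a numerical solution as an exact solution
interrupted by jumps, of which only the size is known. We collect the errors
of all the steps in a time of order $\ep^2$ into one jump.

\begin{defn}
Let $1\leq p\leq\infty$. An \emph{$\eta$-approximation in $L^p$} to a
solution $u$ consists of times $0=t_0<t_1<\dots<t_J$ and functions
$\tilde u_j\in L^\infty(\Omega)$ such that $\tilde u_0=u(0)$ and
\begin{equation*}
\ep^2\leq t_{j+1}-t_j\leq4\ep^2,\qquad
\norm{\tilde u_{j+1}-S_{t_{j+1}-t_j}\tilde u_j}_p\leq\eta
\qquad(0\leq j<J).
\end{equation*}
\end{defn}

The method that produces the $\tilde u_j$ need not be monotone or decrease an
energy, and it can be of any order. Lemma \ref{lem-fem} computes $\eta$ for
a standard method.

\section{Definition of $E(t)$ and of Transversal Families}

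The linearization of \eqref{eq-ac} along a solution $u$ is $\cL y=0$, where
\begin{equation*}
\cL y=y_t-\Delta y+\ep^{-2}f'(u)\,y.
\end{equation*}
Let $Y(t,r)=\partial u(t)/\partial u(r)$ be its solution operator from time
$r$ to time $t$. We define $E(t)$ by \eqref{eq-E}, with the norm of
$L^\infty$. The operator $Y(t,r)$ is positive. Therefore the worst choice in
\eqref{eq-E} is $v\equiv1$, just as for the scalar equations of
\cite[Section 5]{V}, and
\begin{equation}
E(t)=\Bigl\lVert\int_0^tY(t,r)1\,dr\Bigr\rVert_\infty.
\label{eq-E1}
\end{equation}

Call a zero of $f$ \emph{stable} if $f'>0$ there. Let $D(v)$ be the distance
from $v$ to the nearest stable zero if $\abs v\leq1$, and let $D(v)=0$
otherwise. Thus $D(u)$ is of order one precisely inside the layers.

\begin{defn}
A family of Lipschitz functions $u_0^s:\Omega\to[-2,2]$, $s\in\R$, is
\emph{transversal} if $s\mapsto u_0^s$ is continuously differentiable into
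$L^\infty(\Omega)$ and
\begin{equation}
\partial_su_0^s\geq\abs{\nabla u_0^s},\qquad
\ep\,\partial_su_0^s\geq\tfrac12D(u_0^s).
\label{eq-trans}
\end{equation}
\end{defn}

For such a family we write $u^s(t)=S_tu_0^s$ and $w^s=\partial_su^s$, and we
denote the conditioning function of $u^s$ by $E^s(t)$. Differentiation of
\eqref{eq-mild} shows that $w^s$ exists, depends continuously on $s$, and
solves $\cL w^s=0$ along $u^s$. Hence $w^s\geq0$. Since $\abs{u^s}\leq2$,
\begin{equation}
\int_\R\norm{w^s(t)}_1\,ds\leq4\abs\Omega\qquad\text{for every }t\geq0.
\label{eq-total}
\end{equation}

\begin{exmp}
Let $f$ be the cubic. The profile $Q$ satisfies $Q'=(1-Q^2)/\sqrt2$ and
$Q''=f(Q)$. So the family \eqref{eq-levels} is transversal whenever
$\abs{\nabla\phi}\leq1$. No regularity of the level sets of $\phi$ is needed.
\label{ex-levels}
\end{exmp}

\begin{exmp}
Let $f$ be general, let $u_0:\Omega\to[-1,1]$ be any Lipschitz function, and
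put $K=\max(\norm{\nabla u_0}_\infty,1/\ep)$. Take a smooth nondecreasing
function $\Theta:\R\to[-2,2]$ that is the identity on $[-3/2,3/2]$. Then
$u_0^s=\Theta(u_0+Ks)$ is transversal, and it equals $u_0+Ks$ for
$\abs{Ks}\leq1/2$. This example covers phase separation from unprepared data.
\label{ex-add}
\end{exmp}

One cannot hope to bound $E^s(t)$ polynomially for every $s$. The next
example rests on the instability of crossing interfaces, which Schatzman
\cite{Schatzman} studied for the stationary saddle solution.

\begin{exmp}
Let $f$ be the cubic and $\Omega=\R^2/(2\Z)^2$. Let $\abs\phi$ be the
distance to the lines $x_1\in\Z$ and $x_2\in\Z$, and let the sign of $\phi$
alternate from square to square. We claim that for the family
\eqref{eq-levels} and small $\ep$,
\begin{equation}
E^0(t)\geq c^{-1}\ep^2\bigl(e^{ct/\ep^2}-1\bigr),\qquad t\geq0.
\label{eq-bad}
\end{equation}

By symmetry $u=u^0$ vanishes on the lines. If $y$ is the distance to one side
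of a square, the stationary solutions $\pm Q(y/\ep)$ enclose $u$ on the
parabolic boundary of that square. Hence $\abs u\leq Q(\abs\phi/\ep)$ for all
time, and $f'(u)\leq V:=f'(Q(\phi/\ep))$.

Near the origin put $y=\min_i\abs{x_i}/\ep$, $z=\max_i\abs{x_i}/\ep$, and
$\psi=\zeta(z/\rho)Q'(y)$. Here $\zeta$ is smooth, equals $1$ on $[0,1]$ and
vanishes beyond $2$, and $4\rho\ep<1$. Since
$(Q'')^2+f'(Q)(Q')^2=(Q'Q'')'$, integration over the eight sectors $0<y<z$
gives
\begin{equation*}
\int_\Omega\abs{\nabla\psi}^2+\ep^{-2}V\psi^2
=8\int_0^\infty\zeta(z/\rho)^2Q'(z)Q''(z)\,dz+O(1/\rho).
\end{equation*}
This quantity does not depend on $\ep$ and tends to $-4Q'(0)^2$ as
$\rho\to\infty$. Fix $\rho$ so that it is negative. As
$\norm\psi_2^2=C\ep^2$, the largest eigenvalue of $\Delta-\ep^{-2}V$ is at
least $c\ep^{-2}$. Let $\psi_1$ be its positive eigenfunction, with maximum
$1$. By comparison $Y(t,r)1\geq e^{c(t-r)/\ep^2}\psi_1$, and \eqref{eq-E1}
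gives \eqref{eq-bad}.
\label{ex-bad}
\end{exmp}

\section{$E(t)$ for Transversal Families}

In this section and the next, $u_0^s$ is any transversal family. No constant
depends on the family. Perturbations can grow only where $f'(u)<0$, that is,
inside the layers. We first show that $w^s$ is never small there.

\begin{lem}
For all $s$ and all $t\geq0$, $\abs{\nabla u^s(t)}\leq w^s(t)$.
\label{lem-grad}
\end{lem}
\begin{proof}
We omit $s$. By \eqref{eq-be}, the Picard iterates of \eqref{eq-mild} have
gradients that are uniformly bounded on bounded time intervals, and hence so
does $u$. Using \eqref{eq-be} again, and $g'\geq0$, we get
\begin{equation*}
\abs{\nabla u(t)}\leq\hat P_t\abs{\nabla u(0)}
+\ep^{-2}\int_0^t\hat P_{t-r}\bigl(g'(u(r))\abs{\nabla u(r)}\bigr)\,dr.
\end{equation*}
The same relation holds with equality when $\abs{\nabla u}$ is replaced by
$w$. Subtract, and let $n(t)$ be the supremum of the positive part of
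$\abs{\nabla u(t)}-w(t)$. By \eqref{eq-trans},
$n(t)\leq2L\ep^{-2}\int_0^tn(r)\,dr$. So $n\equiv0$.
\end{proof}

Lemma \ref{lem-grad} is not enough, because $\nabla u$ vanishes inside the
layer at a topological change. The next lemma exploits the fact that, where
the gradient is small, the reaction term drives solutions apart.

\begin{lem}
There is a constant $c>0$, depending only on $f$, such that
$\ep w^s(t)\geq c\,D(u^s(t))$ for all $s$ and all $t\geq0$.
\label{lem-key}
\end{lem}
\begin{proof}
Let $b<b'$ be consecutive stable zeros of $f$, and let $a$ be the one zero
between them. Define
\begin{equation*}
G(v)=\frac{f(v)}{a-v},\qquad b\leq v\leq b'.
\end{equation*}
This function is $C^2$, is positive on $(b,b')$, and has simple zeros at $b$
and $b'$. So it is comparable to $D$ on $[b,b']$. Extend it to a $C^2$
function on $\R$ that is negative outside $[b,b']$. Choose $\lambda>0$ so
that $\lambda G\leq D/2$ and $\lambda^2\abs{G''}\leq1$ on $[b,b']$. There are
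finitely many such intervals, so it suffices to prove that
$y=\lambda G(u)-\ep w$ is nonpositive.

From $f=(a-v)G$ we get $f'G-fG'=-G^2$ on $[b,b']$. By the chain rule and
$\cL w=0$,
\begin{equation*}
\cL y=\lambda\ep^{-2}(f'G-fG')(u)-\lambda G''(u)\abs{\nabla u}^2.
\end{equation*}
The right side is bounded on bounded time intervals, and the identity holds
against all test functions in $H^1(\Omega)$. Consider the set where $y>0$.
There $G(u)>0$, so $b<u<b'$. Also
$\abs{\nabla u}\leq w<\lambda G(u)/\ep$ by Lemma \ref{lem-grad}. On this set,
therefore,
\begin{equation*}
\cL y\leq-\lambda\ep^{-2}G(u)^2\bigl(1-\lambda^2\abs{G''(u)}\bigr)\leq0.
\end{equation*}
Testing with $y_+=\max(y,0)$ gives
$\frac12\frac d{dt}\norm{y_+}_2^2\leq L\ep^{-2}\norm{y_+}_2^2$. By
\eqref{eq-trans}, $y_+(0)=0$. Hence $y_+\equiv0$.
\end{proof}

Choose $\nu>0$ so that $2\nu$ is less than the infimum of $f'$ on the set
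where $D=0$. The set where $f'\leq2\nu$ is compact, and $D$ is positive on
it. Lemma \ref{lem-key} therefore gives a constant $A>0$ such that
\begin{equation}
f'(u^s)+A\ep w^s\geq2\nu\qquad\text{for all $s$, $x$ and $t$}.
\label{eq-lyap}
\end{equation}
Put $M=A/\nu$. The constants $\nu$, $A$ and $M$ depend only on $f$. The next
theorem bounds every linear perturbation by a decaying part and a shift of
phase.

\begin{thm}
Along $u^s$, for all $s$ and all $0\leq r\leq t$,
\begin{equation}
0\leq Y(t,r)1\leq e^{-\nu(t-r)/\ep^2}+M\ep\,w^s(t).
\label{eq-Y}
\end{equation}
Consequently $E^s(t)\leq\bigl(1+M\ep\norm{w^s(t)}_\infty\bigr)\,t$.
\label{thm-linear}
\end{thm}
\begin{proof}
Let $b(t)=e^{-\nu(t-r)/\ep^2}$ and $\sigma(t)=M\ep(1-b(t))$, so that
$\sigma'=Ab/\ep$. The function $b+\sigma w^s$ equals $1$ at time $r$, and by
\eqref{eq-lyap}
\begin{equation*}
\cL(b+\sigma w^s)=\ep^{-2}b\,\bigl(-\nu+f'(u^s)+A\ep w^s\bigr)\geq0.
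\end{equation*}
Comparison gives \eqref{eq-Y}. The bound on $E^s$ follows from
\eqref{eq-E1}.
\end{proof}

\begin{thm}
Let $T\geq1$ and $0<\theta\leq1$. There is a set $B\subset\R$ of Lebesgue
measure at most $\theta$ such that for every $s\notin B$,
\begin{equation*}
E^s(t)\leq C\theta^{-1}T\ep^{-d-1}\,t,\qquad0\leq t\leq T.
\end{equation*}
Moreover, for $s\notin B$, $\sigma>0$, $1\leq p\leq\infty$ and
$\ep^2\leq t\leq T$,
\begin{equation}
\norm{u^{s+\sigma}(t)-u^{s-\sigma}(t)}_p
\leq C\theta^{-1}T\ep^{-d-2+d/p}\,\sigma.
\label{eq-gap}
\end{equation}
\label{thm-generic}
\end{thm}
\begin{proof}
Let $m(s)$ be the sum of $\norm{w^s(i\ep^2)}_1$ over the integers
$0\leq i\leq T\ep^{-2}-1$. This function is continuous, and
$\int_\R m\leq4\abs\Omega T\ep^{-2}$ by \eqref{eq-total}. Define
\begin{equation*}
m^*(s)=\sup_{\sigma>0}\frac1{2\sigma}\int_{s-\sigma}^{s+\sigma}m,\qquad
B=\{s:m^*(s)>8\abs\Omega T\ep^{-2}/\theta\}.
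\end{equation*}
The Hardy--Littlewood inequality on the line says that $\{m^*>\alpha\}$ has
measure at most $2\alpha^{-1}\int m$. Thus $\abs B\leq\theta$.

For $\ep^2\leq t\leq T$ take $i=\lfloor t/\ep^2\rfloor-1$. Then
$w^s(t)\leq e^{2L}P_{t-i\ep^2}w^s(i\ep^2)$, and \eqref{eq-smooth} gives
\begin{equation*}
\norm{w^s(t)}_p\leq C\ep^{-d+d/p}\,m(s)\qquad\text{for every }s.
\end{equation*}
Integration over $[s-\sigma,s+\sigma]$ proves \eqref{eq-gap}. Since
$m\leq m^*$, the case $p=\infty$ and Theorem \ref{thm-linear} give the bound
on $E^s(t)$ for $t\geq\ep^2$. For $t\leq\ep^2$ we have $E^s(t)\leq e^Lt$.
\end{proof}

\section{Global Errors for the Nonlinear Equation}

The function $E(t)$ governs the global error in the limit of vanishing step
size. Here we must also know how small the local errors have to be in terms
of $\ep$. For this purpose we prove a nonlinear version of Theorem
\ref{thm-linear}. Fix $0<\beta_0\leq1$ with
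$\beta_0\max_{[-3,3]}\abs{f''}\leq\nu$.

\begin{lem}
Suppose that $0\leq\beta\leq\beta_0$ and
$u^{s_1}(r)-\beta\leq v\leq u^{s_2}(r)+\beta$. Then for $t\geq r$,
\begin{equation*}
u^{s_1-M\ep\beta}(t)-\beta e^{-\nu(t-r)/\ep^2}\leq S_{t-r}v\leq
u^{s_2+M\ep\beta}(t)+\beta e^{-\nu(t-r)/\ep^2}.
\end{equation*}
\label{lem-phase}
\end{lem}
\begin{proof}
Let $b(t)=\beta e^{-\nu(t-r)/\ep^2}$ and $\sigma(t)=M\ep(\beta-b(t))$. Write
$u$ and $w$ for $u^s(t)$ and $w^s(t)$ evaluated at $s=s_2+\sigma(t)$. Then
$u$ solves \eqref{eq-ac} with the added source $\sigma'w=Abw/\ep$. This
follows from the chain rule, applied to the coefficients of $u$ in the
eigenfunctions of $\Delta$. By the choice of $\beta_0$ we have
$f(u+b)-f(u)\geq b(f'(u)-\nu)$. So $z=u+b$ satisfies
\begin{equation*}
z_t-\Delta z+\ep^{-2}f(z)\geq\ep^{-2}b\,\bigl(A\ep w+f'(u)-2\nu\bigr)\geq0
\end{equation*}
by \eqref{eq-lyap}. Since $z(r)\geq v$, we get $S_{t-r}v\leq z(t)$. The upper
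bound follows because $\sigma\leq M\ep\beta$ and $u^s$ increases with $s$.
For the lower bound, the same computation shows that
$u^{s_1-\sigma(t)}(t)-b(t)$ is a subsolution.
\end{proof}

\begin{thm}
There is a constant $C_0\geq1$ with the following property. Let $s\in\R$,
let $(t_j,\tilde u_j)$ be an $\eta$-approximation in $L^p$ to $u^s$, and
suppose that
\begin{equation}
\beta:=C_0\,\ep^{-d/p}\eta\leq\beta_0.
\label{eq-beta}
\end{equation}
Then there are functions $v_j$ with $\norm{\tilde u_j-v_j}_p\leq\eta$ and
\begin{equation}
u^{s-\sigma_j}(t_j)-\beta\leq v_j\leq u^{s+\sigma_j}(t_j)+\beta,
\qquad\sigma_j=M\beta t_j/\ep.
\label{eq-trap}
\end{equation}
In particular, for $1\leq q\leq p$,
\begin{equation}
\norm{\tilde u_j-u^s(t_j)}_q\leq C\beta+
\norm{u^{s+\sigma_j}(t_j)-u^{s-\sigma_j}(t_j)}_q.
\label{eq-err}
\end{equation}
\label{thm-trap}
\end{thm}
\begin{proof}
Put $v_0=u_0^s$ and $v_{j+1}=S_{t_{j+1}-t_j}\tilde u_j$. Then
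$\norm{\tilde u_j-v_j}_p\leq\eta$ by definition. By \eqref{eq-lip} and
\eqref{eq-smooth},
\begin{equation*}
\norm{v_{j+1}-S_{t_{j+1}-t_j}v_j}_\infty\leq C\ep^{-d/p}\eta
\leq(1-e^{-\nu})\beta,
\end{equation*}
if $C_0$ is large enough. Clearly \eqref{eq-trap} holds for $j=0$. Suppose it
holds for $j$. Since $t_{j+1}-t_j\geq\ep^2$, Lemma \ref{lem-phase} traps
$S_{t_{j+1}-t_j}v_j$ with the shift $\sigma_j+M\ep\beta\leq\sigma_{j+1}$ and
the margin $e^{-\nu}\beta$. Adding the jump gives \eqref{eq-trap} for $j+1$.
Finally, $u^s(t_j)$ lies between the same two bounds as $v_j$, which proves
\eqref{eq-err}.
\end{proof}

Theorem \ref{thm-trap} holds for every $s$ and for all time. The error in
phase grows linearly, and the remaining error stays bounded. We now turn
this into a bound on the global error.

\begin{thm}
Let $T\geq1$ and $0<\theta\leq1$, and let $B$ be the set of measure at most
$\theta$ given by Theorem \ref{thm-generic}. Let $s\notin B$,
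$1\leq p\leq\infty$, and $\eta\leq\beta_0\ep^{d/p}/C_0$. Then every
$\eta$-approximation in $L^p$ to $u^s$ satisfies
\begin{equation*}
\norm{\tilde u_j-u^s(t_j)}_p\leq C\theta^{-1}T\ep^{-d-3}\,t_j\,\eta
\qquad\text{for }t_j\leq T.
\end{equation*}
\label{thm-main}
\end{thm}
\begin{proof}
We may assume $j\geq1$, so that $t_j\geq\ep^2$. Insert \eqref{eq-gap} into
\eqref{eq-err}, with $q=p$ and $\sigma_j=MC_0\ep^{-1-d/p}t_j\eta$. The
remaining term $C\beta$ is at most $C\ep^{-d-2}t_j\eta$.
\end{proof}

The set $B$ does not depend on $p$, on $\eta$, or on the method. So for a
fixed $s\notin B$ the bound holds on every sufficiently fine mesh, and it
retains the full order of convergence of $\eta$.

\begin{cor}
Let $\ep_n\leq1$ satisfy $\sum_n\ep_n^a<\infty$ for some $a>0$, and let a
transversal family be given for each $\ep_n$. Then for almost every $s$ and
every integer $T\geq1$, the bounds of Theorems \ref{thm-generic} and
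\ref{thm-main} hold with $\ep=\ep_n$ and $\theta=\ep_n^a$ for all large $n$.
\label{cor-ae}
\end{cor}
\begin{proof}
Apply the Borel--Cantelli lemma to the sets $B$, for each $T$.
\end{proof}

In Example \ref{ex-add}, suppose we add to $u_0$ a constant drawn uniformly
from $[-\gamma,\gamma]$, where $\gamma\leq1/2$. Then the bounds fail with
probability at most $K\theta/(2\gamma)$. If $K$ is polynomial in $1/\ep$, a
random perturbation as small as any fixed power of $\ep$ therefore makes the
error bound polynomial with high probability.

Most of the powers of $\ep$ in Theorem \ref{thm-main} are the price of
uniformity in space and time. At a given time and in $L^1$ there is a sharp
statement.

\begin{thm}
Let $t\geq\ep^2$ and $\eta\leq\beta_0/C_0$. There is a function $H\geq0$
with
\begin{equation*}
\int_\R H(s)\,ds\leq C\eta\,t/\ep
\end{equation*}
such that, for every $s$, every $\eta$-approximation in $L^\infty$ to $u^s$
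with $t_J=t$ satisfies $\norm{\tilde u_J-u^s(t)}_1\leq C\eta+H(s)$.
\label{thm-mean}
\end{thm}
\begin{proof}
Let $\sigma=MC_0\eta t/\ep$ and
$H(s)=\int_{s-\sigma}^{s+\sigma}\norm{w^{s'}(t)}_1\,ds'$. The error bound is
\eqref{eq-err}, and $\int H\leq8\abs\Omega\sigma$ by \eqref{eq-total}.
\end{proof}

\begin{exmp}
Flat fronts already produce errors of order $\eta t/\ep$. Let $f$ be the
cubic and $\Omega=\R^d/(2\Z)^d$. Let $\phi=\phi(x_1)$ be smooth and have a
zero, with $\abs{\phi'}\leq1$ everywhere and $\abs{\phi'}=1$ where
$\abs\phi\leq1/4$. For $\kappa>0$, consider
\begin{equation*}
z_\pm(x,t)=Q\bigl((\phi+s\pm\kappa t)/\ep\bigr),\qquad
\abs s\leq1/16,\quad\kappa t\leq1/16.
\end{equation*}
These functions satisfy \eqref{eq-ac} up to a residual of size
$C\kappa/\ep+C\ep^{-2}e^{-c/\ep}$. Take $\eta\geq C'e^{-c/\ep}$ and
$\kappa=c'\eta/\ep$, with $C'$ large and $c'$ small. Sampled at the times
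$t_j$, both are then $\eta$-approximations in $L^\infty$ to the solution
$u^s$ with data \eqref{eq-levels}. Since
$\norm{z_+(t)-z_-(t)}_1\geq c\kappa t$, one of them has an error of at least
$c\eta t/\ep$, for every $\abs s\leq1/16$. Thus singularities increase the
average error in Theorem \ref{thm-mean} by at most a constant factor.
\end{exmp}

\section{Three Applications}

\subsection{Finite Elements with the Backward Euler Method}

Let $V_h\subset H^1(\Omega)\cap L^\infty(\Omega)$ be a finite dimensional
space that contains the constants and satisfies
\begin{equation}
\inf_{\chi\in V_h}\norm{\nabla(v-\chi)}_2\leq C_1h\norm{\Delta v}_2
\label{eq-approx}
\end{equation}
for all $v$ in the domain of $\Delta$. Continuous piecewise linear functions
on any shape regular triangulation of a convex polyhedron qualify, with no
acuteness condition. So do trigonometric polynomials on a torus. Constants
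may now depend on $C_1$. Let $\Pi$ be the $L^2$ projection onto $V_h$. The
method is $U^0=\Pi u_0^s$ and
\begin{equation}
\tau^{-1}(U^n-U^{n-1},\chi)+(\nabla U^n,\nabla\chi)
+\ep^{-2}(f(U^n),\chi)=0,\qquad\chi\in V_h.
\label{eq-fem}
\end{equation}
We assume $k:=h^2+\tau\leq\ep^2/(2L)$ and put $\ell=1+\log(\ep^2/k)$.

Let $\Delta_h$ be the Galerkin Laplacian and $R=(I-\tau\Delta_h)^{-1}\Pi$.
Then \eqref{eq-fem} reads $U^n=RU^{n-1}-\tau\ep^{-2}Rf(U^n)$. Since $R$ has
norm $1$ on $L^2$, this equation has a unique solution by the contraction
principle. We use the classical estimate for the heat equation with
nonsmooth data \cite[Chapters 3 and 7]{Thomee}: under \eqref{eq-approx},
\begin{equation}
\norm{R^nv-P_{n\tau}v}_2\leq C\frac{k}{n\tau}\norm v_2,\qquad n\geq1.
\label{eq-thomee}
\end{equation}
(Both operators fix the constants, and the theory applies on their orthogonal
complement.) The next lemma is an estimate of the kind found in \cite{JLTW}.
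We prove it to keep track of $\ep$.

\begin{lem}
If $n\tau\geq\ep^2$, then $U^n$ is the last member of an
$\eta$-approximation in $L^2$ to $u^s$, with $t_J=n\tau$ and
$\eta=C\ell k\ep^{-2}$.
\label{lem-fem}
\end{lem}
\begin{proof}
Take $\chi=U^n$ in \eqref{eq-fem} and use $vf(v)\geq cv^2-C$. This gives
$\norm{U^n}_2\leq\max(\norm{U^{n-1}}_2,C)$, so $\norm{U^n}_2\leq C$ for all
$n$. Divide the $n$ steps into blocks of $N=\lceil\ep^2/\tau\rceil$ steps,
letting the last block have between $N$ and $2N-1$ steps. Each block lasts
between $\ep^2$ and $4\ep^2$.

Consider one block, and count time and steps from its beginning. Let $v$ be
$u_0^s$ for the first block and the initial discrete value for the others.
Let $z(t)=S_tv$. Then $\norm{z(t)}_2+\norm{f(z(t))}_2\leq C$ for
$t\leq4\ep^2$, and
\begin{equation}
U^n=R^nv-\frac{\tau}{\ep^2}\sum_{i=1}^nR^{n-i+1}f(U^i),\qquad
z(t)=P_tv-\frac1{\ep^2}\int_0^tP_{t-r}f(z(r))\,dr.
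\label{eq-two}
\end{equation}
Put $\omega(t)=\min(1,k/t)$ and $\eta_0=\ell k\ep^{-2}$, so that
$\ep^{-2}\int_0^{4\ep^2}\omega\leq C\eta_0$. By the spectral theorem,
$P_{t+t'}-P_t$ has norm at most $\omega(t)$ on $L^2$ when $0\leq t'\leq\tau$.
Together with \eqref{eq-two} and \eqref{eq-thomee}, this gives
\begin{equation*}
\norm{z(i\tau)-z(r)}_2\leq C\bigl(\omega(r)+\eta_0\bigr),\qquad
\norm{R^{n-i+1}-P_{n\tau-r}}_{L^2\to L^2}\leq C\omega(n\tau-r)
\end{equation*}
for $(i-1)\tau<r<i\tau$ and $1\leq i\leq n$. Subtract the two formulas in
\eqref{eq-two}. The errors $a_n=\norm{U^n-z(n\tau)}_2$ then satisfy
\begin{equation*}
a_n\leq C\bigl(\omega(n\tau)+\eta_0\bigr)+L\Sigma_n,\qquad
\Sigma_n=\tau\ep^{-2}\sum_{i=1}^na_i.
\end{equation*}
Hence $(1-L\tau\ep^{-2})\Sigma_n\leq\Sigma_{n-1}
+C\tau\ep^{-2}(\omega(n\tau)+\eta_0)$. Since $L\tau\ep^{-2}\leq1/2$ and
$n\tau\leq4\ep^2$, it follows that $\Sigma_n\leq C\eta_0$. At the end of the
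block $\omega(n\tau)\leq\eta_0$, and so $a_n\leq C\eta_0$.
\end{proof}

\begin{thm}
Let $u_0^s$ be a transversal family, $T\geq1$ and $0<\theta\leq1$. For all
$s$ outside a set of measure at most $\theta$, which is independent of $V_h$
and $\tau$, the method \eqref{eq-fem} satisfies
\begin{equation*}
\max_{\ep^2\leq n\tau\leq T}\norm{U^n-u^s(n\tau)}_2
\leq C\theta^{-1}T^2\ep^{-d-5}\,\ell\,(h^2+\tau)
\end{equation*}
whenever $\ell(h^2+\tau)\leq c\,\ep^{2+d/2}$.
\label{thm-fem}
\end{thm}
\begin{proof}
Combine Lemma \ref{lem-fem} with Theorem \ref{thm-main} for $p=2$.
\end{proof}

\subsection{Mean Convex Interfaces}

Let $\Omega$ be a torus and $f$ the cubic, and take the family
\eqref{eq-levels}. Assume that $\phi$ is smooth, that
$\abs{\nabla\phi}\leq1$, and that for some $s_0>0$ and $H_0>0$,
\begin{equation*}
\abs{\nabla\phi}=1\quad\text{and}\quad\Delta\phi\geq H_0
\qquad\text{where }\abs\phi\leq2s_0.
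\end{equation*}
Every smooth boundary with positive mean curvature is the zero set of such a
function. This class includes mean convex dumbbells whose necks pinch off.
Here the phase can be compared with time itself, and no exceptional set is
needed. Constants in this subsection depend on $\phi$.

\begin{thm}
For all sufficiently small $\ep$ and all $t\geq0$, $E^0(t)\leq Ct/\ep$.
Under \eqref{eq-beta}, every $\eta$-approximation in $L^p$ to $u^0$ satisfies
$\norm{\tilde u_j-u^0(t_j)}_p\leq C\ep^{-3-d/p}\,t_j\,\eta$.
\label{thm-convex}
\end{thm}
\begin{proof}
Let $\abs s\leq s_0$. At $t=0$ we have $w^s=Q'/\ep$ and
\begin{equation*}
u^s_t=\ep^{-1}Q'\Delta\phi+\ep^{-2}Q''\bigl(\abs{\nabla\phi}^2-1\bigr),
\end{equation*}
with $Q'$ and $Q''$ evaluated at $(\phi+s)/\ep$. Both derivatives are
exponentially small where $\abs\phi\geq2s_0$. So
$H_0w^s\leq u^s_t+\gamma$ at $t=0$, where $\gamma=C\ep^{-2}e^{-c/\ep}$. Both
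$w^s$ and $u_t^s$ solve the linearized equation, and \eqref{eq-Y} gives
\begin{equation*}
H_0w^s(t)\leq u^s_t(t)+\gamma\bigl(1+M\ep w^s(t)\bigr).
\end{equation*}
In the variables $x/\ep$ and $t/\ep^2$ the equation is free of $\ep$, the
solution is bounded, and the data are bounded in $C^3$. Schauder estimates
therefore give $\abs{u_t^s}\leq C\ep^{-2}$. Once $\gamma M\ep\leq H_0/2$, we
conclude that $w^s\leq C\ep^{-2}$ for all time.

Theorem \ref{thm-linear} now bounds $E^0$. Also
$\norm{u^\sigma(t)-u^{-\sigma}(t)}_\infty\leq C\sigma\ep^{-2}$ for
$\sigma\leq s_0$, and the same bound is trivial for $\sigma>s_0$. Inserting
it into \eqref{eq-err} completes the proof.
\end{proof}

\subsection{Convergence to the Level Set Flow}

Again let $\Omega$ be a torus and $f$ the cubic, and take the family
\eqref{eq-levels}, now with any $\phi$ such that $\abs{\nabla\phi}\leq1$. Let
$\Phi$ be the viscosity solution of
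$\Phi_t=\abs{\nabla\Phi}\operatorname{div}(\nabla\Phi/\abs{\nabla\Phi})$ with
$\Phi(\cdot,0)=\phi$. It is known \cite{ESS,BS} that for each fixed $s$, as
$\ep\to0$, $u^s\to\operatorname{sign}(\Phi+s)$ locally uniformly on the set
where $t>0$ and $\Phi+s\neq0$. Theorem \ref{thm-trap} transfers this
convergence to the method \eqref{eq-fem}, although that method need not be
monotone.

\begin{thm}
Fix $s\in\R$ and $t>0$ such that $\{x:\Phi(x,t)=-s\}$ has measure zero. Let
$\ep\to0$ with $\ell(h^2+\tau)=o(\ep^{3+d/2})$, and let
$n=\lfloor t/\tau\rfloor$. Then
$U^n\to\operatorname{sign}(\Phi(\cdot,t)+s)$ in $L^2(\Omega)$.
\end{thm}
\begin{proof}
Apply Theorem \ref{thm-trap} to the approximation of Lemma \ref{lem-fem}. By
hypothesis $\eta$, $\beta$ and $\sigma_J$ all tend to zero. So for each
$\gamma>0$ and all small $\ep$,
\begin{equation*}
u^{s-\gamma}(n\tau)-\beta\leq v_J\leq u^{s+\gamma}(n\tau)+\beta.
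\end{equation*}
Thus $v_J$ is bounded and tends to $\operatorname{sign}(\Phi(x,t)+s)$ where
$\abs{\Phi(x,t)+s}>\gamma$. Since $\gamma$ is arbitrary, $v_J$ converges in
$L^2$. Finally, $\norm{U^n-v_J}_2\leq\eta$.
\end{proof}

\section{Concluding Remarks}

We end with three matters that the theorems above do not settle.

\begin{description}
\item[(i)] \emph{The exceptional set.} Example \ref{ex-bad} shows that $B$
can be nonempty. It also depends on $\ep$, which is why Corollary
\ref{cor-ae} is stated along a sequence such as $\ep_n=1/n$. It seems likely
that Theorem \ref{thm-convex} extends to flows that are mean convex only near
their singularities, but we have not proved this. Nor do we claim that the
powers of $\ep$ in Theorems \ref{thm-main} and \ref{thm-fem} are optimal.

\item[(ii)] \emph{The principal eigenvalue.} The hypothesis \eqref{eq-bmo}
bounds $Y(t,r)$ as if a perturbation were aligned with the most unstable mode
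at every instant. It therefore charges one factor for each topological
change, even if the changes occur far from one another. The bound
\eqref{eq-Y} involves only $w^s$ at the final time, and so the number of
topological changes does not enter our estimates. Whether \eqref{eq-bmo}
itself holds generically is not decided here.

\item[(iii)] \emph{Other equations.} Apart from standard regularity,
convexity of $\Omega$ was used only through \eqref{eq-be}. The comparison
principle for the differential equation was used throughout. For that reason
the Cahn--Hilliard equation and vector valued phase field models are outside
the scope of this paper.
\end{description}

\end{document}
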